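\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[On semi-log canonical pairs]
{On the pluricanonical systems of semi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove Iitaka's subadditivity of the Kodaira dimension for projective semi-log canonical pairs. We also prove that their pluricanonical direct images on abelian varieties are globally generated after an isogeny, which answers a question of Meng, and that their pluricanonical jump loci are finite unions of torsion cosets.
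\end{abstract}

\maketitle

\section{Introduction}

Our main result is Iitaka's conjecture for varieties that may be non-normal or reducible.

\begin{thm}[Main Theorem]\label{main}
Let $(X,\Delta)$ be a projective semi-log canonical pair. Let $f\colon X\to S$ be a surjective morphism onto an irreducible smooth projective variety, and let $F$ be a very general fiber. Then
$$
\kappa(X,K_X+\Delta)\geq \kappa(F,(K_X+\Delta)|_F)+\kappa(S).
$$
\end{thm}

For normal $X$, Hashizume \cite{hashizume} derived this inequality from abundance, and the existence of good minimal models has recently been proved in \cite{openai-abundance,openai-mmp} (see also \cite{hjl}). These results do not pass directly to semi-log canonical (slc) pairs, because sections on the normalization need not descend. Abundance does descend when $K_X+\Delta$ is nef \cite{fujino-gongyo,hacon-xu}. Without nefness, the minimal model program may not exist, and the canonical ring need not be finitely generated even for normal crossing surfaces \cite{kollar-examples}. Ambro and Koll\'ar \cite{ambro-kollar} constructed slc minimal models under a hypothesis on log centers (see also \cite{landi}). Theorem \ref{main} has no hypothesis of this kind.

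The same method gives two results on numerically trivial twists.

\begin{thm}\label{isogeny}
Let $(X,\Delta)$ be a projective slc pair and $f\colon X\to A$ a morphism to an abelian variety. Let $L$ be a line bundle with $L\sim_\Q m(K_X+\Delta)$ for a rational number $m>1$. Then there is an isogeny $\nu\colon A'\to A$ such that $\nu^*f_*L$ is globally generated. If $X$ is normal, one isogeny works for all $L^{\otimes l}$ with $l\geq 1$.
\end{thm}

This is due to Lombardi--Popa--Schnell \cite{lps} for smooth varieties and to Meng \cite{meng} for klt pairs (see also \cite{jiang}). Meng asked at the end of \cite[Section 1]{meng} what happens for log canonical pairs. In the klt case the statement is equivalent to the Chen--Jiang decomposition, and that decomposition fails for log canonical pairs \cite{benammar}. Theorem \ref{isogeny} shows that global generation survives.

\begin{thm}\label{jump}
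Let $(X,\Delta)$ be a projective slc pair.
\begin{itemize}
\item[(i)] Let $L$ be a line bundle with $L\sim_\Q m(K_X+\Delta)$ for a rational number $m>1$. Then, for every $k\geq1$, the set
$$
V_k(L)=\{P\in\Pic^0(X)\mid h^0(X,L\otimes P)\geq k\}
$$
is a finite union of torsion translates of connected algebraic subgroups.
\item[(ii)] For every numerically trivial $\Q$-line bundle $P$, we have
$$\kappa(X,K_X+\Delta+P)\leq\kappa(X,K_X+\Delta).$$
\end{itemize}
\end{thm}

For normal $X$, part (i) is in \cite{shibata} and part (ii) is in \cite{ckp}; both go back to Simpson \cite{simpson}. The case $K_X+\Delta\equiv0$ of (ii) is in \cite{gongyo}. For non-normal $X$, the group $\Pic^0(X)$ has a toric part, which records how a line bundle is glued. Theorems \ref{isogeny} and \ref{jump} (i) are both false for $m=1$ (Remark \ref{sharp}).

The idea is to adapt the pair to one linear system at a time. We discard the components on which the system vanishes, unglue the double divisors on which it vanishes, and subtract its fixed part from the boundary. The new pair keeps the given sections, and all of its pluricanonical sections descend to $X$. We show that it satisfies the hypothesis of Ambro and Koll\'ar, so it has a Zariski decomposition (Section \ref{sec3}). All three theorems use the good minimal model theorem (Theorem \ref{gmm}). That theorem is classical in dimension at most three; in general we quote it from the preprints above.

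The ground field is $\mathbb C$, and all boundaries are $\Q$-divisors. Varieties are reduced but may be reducible or disconnected. We often write line bundles additively. Our terminology is that of \cite{fujino-foundations} and \cite{kollar-book}.

\section{Preliminaries}

We collect the known results on which the proofs rest.

\subsection{Semi-log canonical pairs}
Let $D$ be a $\Q$-line bundle on a projective variety $X$. Then $\kappa(X,D)$ is the largest dimension of the image of an irreducible component under one of the rational maps given by $H^0(X,kD)$, $k>0$. It is $-\infty$ if all these spaces are zero. Equivalently, $h^0(X,kD)$ grows like $k^{\kappa(X,D)}$ for sufficiently divisible $k$. In a projective family, $\kappa$ therefore takes the same value on the generic fiber and on a very general fiber.

\begin{lem}[{\cite[5.23]{kollar-book}}]\label{cover}
A projective slc pair $(X,\Delta)$ is the quotient $\pi\colon\widetilde X\to X$ of a projective slc pair $(\widetilde X,\widetilde\Delta)$ by an involution, where $K_{\widetilde X}+\widetilde\Delta=\pi^*(K_X+\Delta)$ and the irreducible components of $\widetilde X$ are smooth in codimension one.
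\end{lem}

Here $\OO_X$ is a direct summand of $\pi_*\OO_{\widetilde X}$. Moreover $\kappa(\widetilde X,\pi^*D)=\kappa(X,D)$, since the section ring of $\pi^*D$ is integral over its ring of invariants.

\subsection{Simple normal crossing pairs}
Let $W$ be a smooth projective variety and $Y+\Gamma$ a reduced simple normal crossing (snc) divisor on $W$. A $\Q$-Cartier $\Q$-divisor on $Y$ supported on $\Gamma\cap Y$ is locally the restriction of a $\Q$-divisor supported on $\Gamma$. Hence its positive part, its negative part and its roundings are again $\Q$-Cartier, and it is Cartier if it is integral.

Let $(Y,B)$ be an snc pair with $B$ a boundary. We denote the irreducible components of $Y$ by $Y_i$, and put $K_{Y_i}+B_i=(K_Y+B)|_{Y_i}$. The \emph{strata} of $(Y,B)$ are the $Y_i$ and the lc centers of the pairs $(Y_i,B_i)$. A \emph{log center} is the center of a divisor over some $(Y_i,B_i)$ with log discrepancy less than $1$. The log centers are the components of those intersections of components of $B_i$ whose coefficients $b_j$ satisfy $\sum(1-b_j)<1$. So they are finite in number, and being a log center does not depend on the choice of a component $Y_i$ containing the subvariety.

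\begin{thm}[{\cite[Sections 5.6 and 5.7]{fujino-foundations}}]\label{van}
Let $(Y,\Theta)$ be a projective snc pair with $\Theta$ a boundary, and $\varphi\colon Y\to Z$ a morphism to a projective variety. Let $\cL$ be a line bundle with $\cL\sim_\Q K_Y+\Theta+\varphi^*H$.
\begin{itemize}
\item[(i)] Each associated point of $R^j\varphi_*\cL$ is the generic point of the image of a stratum.
\item[(ii)] If $H$ is nef, and is big on the image of every stratum, then $H^i(Z,R^j\varphi_*\cL)=0$ for $i>0$.
\end{itemize}
\end{thm}

\subsection{Minimal models and gluing}\label{mmp}

\begin{thm}[{\cite{openai-abundance,openai-mmp,hjl}}]\label{gmm}
A log canonical pair $(V,B)$ that is projective over a quasi-projective variety has a good minimal model over it, provided that $K_V+B$ is relatively pseudo-effective. In particular, if $V$ is projective and $K_V+B$ is nef, then $K_V+B$ is semi-ample.
\end{thm}

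Let $(Y,B)$ be a projective snc pair such that every $K_{Y_i}+B_i$ is pseudo-effective, and fix an ample divisor $H_0$ on $Y$. By Theorem \ref{gmm}, \cite{bchm} and \cite[Theorem 4.1]{birkar}, the minimal model program for $(Y_i,B_i)$ with scaling of $H_0$ terminates. As in \cite{ambro-kollar}, we contract extremal faces, so that the successive models are the ample models of $K_{Y_i}+B_i+tH_0$. We obtain
$$
\Phi_i\colon (Y_i,B_i)\dashrightarrow(Y_i^*,B_i^*)
$$
with $K_{Y_i^*}+B_i^*$ semi-ample. On a common resolution, write
$$
\mu_i^*(K_{Y_i}+B_i)=q_i^*(K_{Y_i^*}+B_i^*)+N_i,
$$
where $N_i\geq0$ is $q_i$-exceptional. Let $\Ex(\Phi_i)\subset Y_i$ be the locus where $\Phi_i$ is not a local isomorphism. The contracted curves are negative, and discrepancies increase strictly over $\Ex(\Phi_i)$ (see \cite[Lemma 21]{ambro-kollar}). Therefore
\begin{equation}\label{ex}
\Ex(\Phi_i)\subset\mathbf B_-(K_{Y_i}+B_i)
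\quad\text{and}\quad
\Ex(\Phi_i)\subset\mu_i(\Supp N_i),
\end{equation}
where $\mathbf B_-$ is the diminished base locus. By the cone theorem, each contracted face is spanned by rational curves, and a line bundle that is numerically trivial on the face descends. Hence morphisms from $Y_i$ to abelian varieties, and numerically trivial line bundles on $Y_i$, descend to $Y_i^*$.

\begin{thm}\label{glue}
\begin{itemize}
\item[(i)] \textup{(\cite[Theorem 9]{ambro-kollar})} Assume that no $\Ex(\Phi_i)$ contains a log center. Then $\coprod(Y_i^*,B_i^*)$ is the normalization of a projective slc pair $(Y^*,B^*)$, and the $\Phi_i$ define a birational map $Y\dashrightarrow Y^*$ that identifies neighborhoods of the generic points of the double loci.
\item[(ii)] \textup{(\cite[Theorem 5.38]{kollar-book})} A demi-normal variety with a boundary is slc if its normalization, with the conductor added to the boundary, is log canonical and the different on the normalized conductor is invariant under the gluing involution. In particular, its log canonical divisor is then $\Q$-Cartier.
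\item[(iii)] \textup{(\cite[Theorem 1.4]{fujino-gongyo}, \cite{hacon-xu})} The log canonical divisor of a projective slc pair is semi-ample if it is so on the normalization.
\end{itemize}
\end{thm}

\subsection{Fourier--Mukai transform}\label{fm}
Let $A$ be an abelian variety, $\widehat A=\Pic^0(A)$, and $\cP$ the Poincar\'e bundle. The functor
$$
\cF\longmapsto\widehat\cF:=R\mathcal Hom\bigl(Rp_{2*}(p_1^*\cF\otimes\cP),\OO_{\widehat A}\bigr)
$$
is a contravariant equivalence of bounded derived categories. A coherent sheaf $\cF$ is a \emph{GV-sheaf} if $\widehat\cF$ is a sheaf. In that case, for every sheaf $\cG$ of finite length on $\widehat A$,
\begin{equation}\label{rep}
\Hom(\widehat\cF,\cG)=H^0(A,\cF\otimes U_\cG),
\qquad U_\cG:=p_{1*}(\cP\otimes p_2^*\cG).
\end{equation}
Here $U_\cG$ is a vector bundle. In particular, the fiber of $\widehat\cF$ at $P$ is dual to $H^0(A,\cF\otimes P)$.

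By Hacon's criterion \cite{hacon}, $\cF$ is a GV-sheaf if $H^i(A',\nu^*\cF\otimes H')=0$ for all $i>0$, all isogenies $\nu\colon A'\to A$ and all ample $H'$. Let $(Y,\Theta)$ be a projective snc pair with a morphism $f\colon Y\to A$. The criterion and Theorem \ref{van} show that $f_*\cL$ is a GV-sheaf whenever $\cL-(K_Y+\Theta)$ is semi-ample, since a general member can be added to $\Theta$. GV-sheaves are nef \cite[Theorem 4.1]{pareschi-popa}.

We say that $\cF$ is \emph{generated by torsion twists} if the map
$$
\bigoplus_{P\text{ torsion}}H^0(A,\cF\otimes P)\otimes P^{-1}\longrightarrow\cF
$$
is surjective. Finitely many $P$ then suffice, so $\cF$ is globally generated after an isogeny. The next criterion is a variant of those in \cite{pareschi-popa,pareschi}.

\begin{lem}\label{criterion}
Let $\cF$ be a GV-sheaf. Assume that $\widehat\cF$ is a locally free sheaf on a reduced, finite, disjoint union of torsion translates of an abelian subvariety. Then $\cF$ is generated by torsion twists.
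\end{lem}

\begin{proof}
A nonzero map $\cF\to\mathbb C(a)$ transforms into a nonzero map from a line bundle to $\widehat\cF$. The latter is nonzero on the fiber at some torsion point $P$. This means that $H^0(A,\cF\otimes P)\to\mathbb C(a)\otimes P$ is nonzero. So the cokernel of the evaluation map has no nonzero map to any $\mathbb C(a)$, and it vanishes.
\end{proof}

\section{On Zariski decompositions}\label{sec3}

Throughout this section, $(X,\Delta)$ is a projective slc pair of dimension $n\geq1$ whose irreducible components are smooth in codimension one. We fix a nonzero ideal sheaf $\fb\subset\OO_X$ and a rational number $m>1$. The ideal may vanish on some components. Let $\Sigma$ be the set of those generic points of $X$, and of its double locus, that are not in the zero set $V(\fb)$.

A \emph{model} consists of an snc divisor $Y+\Gamma$ on a smooth projective variety $W$ and a morphism $g\colon Y\to X$ with the following two properties.
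\begin{itemize}
\item[(a)] The map $g$ identifies $Y\setminus\Gamma$ with an open set $U\subset X$, where $\Sigma\subset U$ and $U$ is disjoint from $V(\fb)\cup\Supp\Delta$, and $g^{-1}(U)=Y\setminus\Gamma$.
\item[(b)] We have $\fb\OO_Y=\OO_Y(-G)$ for a Cartier divisor $G$.
\end{itemize}

Models exist, by the embedding argument of \cite{fujino-slc}. Indeed, let $X\subset\mathbb P^r$ with $r>n$. Since $X$ is snc at $\Sigma$, general $r-n-1$ hypersurfaces of large degree through $X$ cut out a scheme $W_0$ that is smooth of dimension $n+1$ at $\Sigma$. Choose a closed set $C\supset V(\fb)\cup\Supp\Delta$, disjoint from $\Sigma$, such that $W_0\setminus C$ is smooth of dimension $n+1$ and $X\setminus C$ is an snc divisor on it. Take a log resolution $W$ of the closure of $W_0\setminus C$, together with $X$, $C$ and $\fb$, that is an isomorphism outside $C$ \cite[Theorem 10.45]{kollar-book}. Let $\Gamma$ be the preimage of $C$, and let $Y$ be the closure of $X\setminus C$.

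Given a model, define $\Delta_Y$ by $K_Y+\Delta_Y=g^*(K_X+\Delta)$, using the identification over $U$. Its coefficients are at most $1$. Write
\begin{equation}\label{BE}
\Delta_Y-\frac1mG=B-E,
\end{equation}
where $B$ and $E$ are effective and have no common components. Then $(Y,B)$ is an snc pair and $B$ is a boundary.

\begin{lem}\label{descend}
Every model has the following properties.
\begin{itemize}
\item[(i)] No log center of $(Y,B)$ lies in $\Supp E$.
\item[(ii)] For every integer $k\geq1$, extension by zero gives an inclusion
$$g_*\OO_Y(k(\lceil mE\rceil-G))\subset\OO_X.$$
\item[(iii)] We have $\kappa(Y,K_Y+B)\leq\kappa(X,K_X+\Delta)$.
\end{itemize}
\end{lem}

\begin{proof}
The pair $(Y,B+\Supp E)$ is slc. So a divisor centered in $\Supp E$ has log discrepancy at least $1$ with respect to $(Y,B)$. This is (i).

For (ii), regard a local section as a rational function $u$ on $X$ that is zero on the components contained in $V(\fb)$. Since $X$ is $S_2$, it suffices to show that $u$ is regular at each point $x\notin U$ of codimension one. A branch of $X$ at $x$ on which $\fb\neq0$ determines a prime divisor of $Y$ lying in $\Gamma$. Let $\delta$ and $\gamma$ be its coefficients in $\Delta_Y$ and $G$. Its coefficient in $mE$ is $\max\{\gamma-m\delta,0\}$.

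If $X$ is smooth at $x$, then $\delta\geq0$. The coefficient is thus at most the integer $\gamma$, and $u$ is regular at $x$. If $x$ is a node, then $x\in V(\fb)$, because $\Sigma\subset U$. Hence $\delta=1$ and $\gamma\geq1$, and the coefficient is at most $\gamma-1$. So $u$ vanishes at $x$ on both branches, and it is again regular.

Finally, $K_Y+B=g^*(K_X+\Delta)+\frac1m(mE-G)$, so (iii) follows from (ii).
\end{proof}

We call a model \emph{admissible} if every $K_{Y_i}+B_i$ is pseudo-effective and no $\Ex(\Phi_i)$ contains a log center.

\begin{thm}\label{zariski}
Assume that there is an admissible model. After replacing it by a higher model, there are a projective slc pair $(Y^*,B^*)$, a birational morphism $q\colon Y\to Y^*$, and a morphism $\psi\colon Y^*\to Z$ with $\psi_*\OO_{Y^*}=\OO_Z$, with the following properties. We put $\varphi=\psi\circ q$.
\begin{itemize}
\item[(i)] There is an ample $\Q$-line bundle $H$ on $Z$ with $K_{Y^*}+B^*\sim_\Q\psi^*H$, and
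$$
K_Y+B=q^*(K_{Y^*}+B^*)+N\sim_\Q\varphi^*H+N.
$$
Here $N\geq0$ is $\Q$-Cartier, is supported on $\Gamma\cap Y$, and has no common component with $B$.
\item[(ii)] Let $V\subset Y_i$ be a stratum of $(Y,B)$, and let $V^*$ be the normalization of its image in $Y_i^*$. Then $V\to V^*$ is birational and $N|_V$ is exceptional over $V^*$.
\item[(iii)] We have $\kappa(Y,K_Y+B)=\dim Z=\max_i\kappa(Y_i,K_{Y_i}+B_i)$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{glue} (i) gives $(Y^*,B^*)$. Theorems \ref{gmm} and \ref{glue} (iii) give $\psi$ and $H$. The set $C=\bigcup\Ex(\Phi_i)$ contains no log center and no component of $Y$. Outside $C$, the maps $\Phi_i$ agree along the double locus, so they glue to a morphism to $Y^*$. Take a log resolution of $W$ that is an isomorphism outside $C$ and makes this map a morphism on the strict transform of $Y$. Add the preimage of $C$ to $\Gamma$. The result is again a model.

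A divisor over $C$ has non-positive coefficient in the crepant pullback of $B$, and hence in that of $B-E$. Therefore the new $B$ is the strict transform of the old one. The new $K_Y+B$ is the pullback of the old one plus an effective exceptional divisor. Define $N$ by the equality in (i). Since $q$ is an isomorphism at the generic points of the double locus, $N$ is a $\Q$-Cartier divisor supported over $C$. It is effective by Subsection \ref{mmp}. This proves (i).

No stratum $V$ of the new pair lies over $C$. So $Y_i\to Y_i^*$ is an isomorphism at the generic point of $V$. Put $K_V+B_V=(K_Y+B)|_V$. By repeated adjunction \cite[Section 4.1]{kollar-book}, the pushforward of $B_V-N|_V$ to $V^*$ is the different of $(Y_i^*,B_i^*)$, which is effective. By the snc condition, $B_V$ and $N|_V$ have no common components. Hence $N|_V$ is exceptional, which is (ii). Part (iii) follows from (i) and from (ii) with $V=Y_i$.
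\end{proof}

We apply this first to base ideals over an abelian variety, which may be a point. The rounding below is the usual one for pluricanonical sheaves (cf. \cite{popa-schnell,shibata}).

\begin{lem}\label{adjoint}
Let $f\colon X\to A$ be a morphism to an abelian variety. Let $L$ be a line bundle with $f_*L\neq0$ and $L\sim_\Q m(K_X+\Delta)+P$, where $P\equiv0$. Define $\fb$ by requiring that $\fb L$ be the image of $f^*f_*L\to L$. Then every model is admissible.

On the model of Theorem \ref{zariski}, we have $N\leq E$. Put
$$
M=g^*L-G,\quad R=mE-(m-1)N,\quad \cL=M+\lceil R\rceil,\quad \Theta=B+\lceil R\rceil-R.
$$
Then $\Theta$ is a boundary with $\lfloor\Theta\rfloor=\lfloor B\rfloor$, and
\begin{gather}
\cL\sim_\Q K_Y+\Theta+(m-1)\varphi^*H+g^*P,\label{L1}\\
g_*\cL\subset L,\qquad f_*g_*\cL=f_*L.\label{L2}
\end{gather}
\end{lem}

\begin{proof}
On any model, $M=g^*L-G$ is a quotient of $g^*f^*f_*L$, so it is free over $A$. By \eqref{BE},
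\begin{equation}\label{ME}
M+mE\sim_\Q m(K_Y+B)+g^*P.
\end{equation}
Thus $K_{Y_i}+B_i$ is pseudo-effective over $A$. Every step of its minimal model program is over $A$, since $A$ contains no rational curves. So the program cannot end with a Mori fiber space, and $K_{Y_i}+B_i$ is pseudo-effective by \cite{bchm}.

In the notation of Subsection \ref{mmp}, the divisor $\mu_i^*E-N_i$ is anti-nef over $Y_i^*$ by \eqref{ME}, and its pushforward is effective. The negativity lemma gives $N_i\leq\mu_i^*E$. By \eqref{ex}, we have $\Ex(\Phi_i)\subset\Supp E$. So the model is admissible by Lemma \ref{descend} (i).

On the model of Theorem \ref{zariski}, the same use of the negativity lemma gives $N\leq E$. Hence $0\leq R\leq mE$, and the assertion on $\Theta$ follows. Formula \eqref{L1} follows from \eqref{ME} and Theorem \ref{zariski} (i). Lemma \ref{descend} (ii) gives $g_*\cL\subset L$. Therefore $f_*L\subset f_*g_*M\subset f_*g_*\cL\subset f_*L$.
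\end{proof}

The next lemma controls the gluing of $P$. It says that a twist which admits sections comes from $Z$ up to torsion, on the whole reducible variety $Y$.

\begin{lem}\label{torsion}
In Lemma \ref{adjoint}, assume that $A$ is a point. Then $g^*P\sim_\Q\varphi^*Q$ for a numerically trivial $\Q$-line bundle $Q$ on $Z$.
\end{lem}

\begin{proof}
Take a general member $M_0$ of the free system $|M|$, and put $D=\frac1mM_0+E-N$. This divisor is effective and $\Q$-Cartier, and it contains no stratum of $(Y,B)$. By \eqref{ME},
\begin{equation}\label{D}
D\sim_\Q q^*(K_{Y^*}+B^*)+\tfrac1mg^*P.
\end{equation}
Put $D^*=q_*D$, and let $D_i^*$ be its transform on $Y_i^*$. Since $g^*P|_{Y_i}$ descends to $Y_i^*$, formula \eqref{D} shows that $D_i^*$ is $\Q$-Cartier and pulls back to $D|_{Y_i}$.

Let $\varepsilon>0$ be small and rational. The crepant pullback of $B_i^*+\varepsilon D_i^*$ is $B_i+(\varepsilon D-N)|_{Y_i}$. It has snc support and coefficients at most $1$. So $(Y_i^*,B_i^*+\varepsilon D_i^*)$ is log canonical. The restriction of $D_i^*$ to a component of the normalized conductor is the pushforward of the restriction of $D$ to the corresponding double divisor of $Y$. It is therefore the same from both sides. By Theorem \ref{glue} (ii), the pair $(Y^*,B^*+\varepsilon D^*)$ is slc. In particular, $D^*$ is $\Q$-Cartier and $q^*D^*=D$.

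Now $K_{Y^*}+B^*+\varepsilon D^*\equiv(1+\varepsilon)\psi^*H$ is nef. It is semi-ample by Theorems \ref{gmm} and \ref{glue} (iii). The associated contraction contracts the same curves as $\psi$, so it is $\psi$. Thus $D^*\sim_\Q\psi^*H'$ for some $H'$, and \eqref{D} proves the lemma with $Q=m(H'-H)$.
\end{proof}

\section{On numerically trivial twists}

We begin with the jump loci. As in \cite{chen-hacon}, the dimension of the space of sections is computed as an Euler characteristic.

\begin{proof}[Proof of Theorem \ref{jump}]
(i) Let $P\in V_k(L)$, and let $\pi\colon\widetilde X\to X$ be as in Lemma \ref{cover}. Apply Lemmas \ref{adjoint} and \ref{torsion} to $\pi^*(L\otimes P)$, with $A$ a point. Let $T$ be the identity component of the closed subgroup
$$
\{P'\in\Pic^0(X)\mid g^*\pi^*P'\in\varphi^*\Pic^0(Z)\}.
$$
A numerically trivial line bundle on $Z$ has a power in $\Pic^0(Z)$. So a positive multiple of $P$ lies in $T$, by Lemma \ref{torsion}. Since $T$ is divisible, $P+T$ contains a torsion point.

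Let $P'\in T$, and write $g^*\pi^*P'=\varphi^*Q'$ with $Q'\in\Pic^0(Z)$. By \eqref{L1} and Lemma \ref{torsion}, Theorem \ref{van} (ii) applies to $\cL\otimes\varphi^*Q'$. Together with \eqref{L2}, it gives
\begin{align*}
h^0(\widetilde X,\pi^*(L\otimes P\otimes P'))
&\geq h^0(Y,\cL\otimes\varphi^*Q')=\chi(Z,\varphi_*\cL\otimes Q')\\
&=\chi(Z,\varphi_*\cL)=h^0(\widetilde X,\pi^*(L\otimes P)).
\end{align*}
The left side is the sum of $h^0(X,L\otimes P\otimes P')$ and a second upper semi-continuous function of $P'$, which comes from the other summand of $\pi_*\OO_{\widetilde X}$. The general value of each function on $T$ is at most its value at the origin. By the inequality, both general values equal the values at the origin. Hence $P+T\subset V_k(L)$.

So the closed set $V_k(L)$ is a union of torsion cosets. Since $X$ is seminormal, $\Pic(X\times\mathbb A^1)=\Pic(X)$ \cite{traverso}. Thus $\Pic^0(X)$ contains no additive group, and it is semi-abelian. It therefore has only countably many torsion cosets. Consequently each irreducible component of $V_k(L)$ is one of them.

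(ii) By Lemma \ref{cover}, we may replace $X$ by $\widetilde X$. Assume that $d=\kappa(X,K_X+\Delta+P)\geq0$. Choose an integer $m>1$ such that $L=m(K_X+\Delta+P)$ is a line bundle whose sections define a map with $d$-dimensional image. Apply Lemmas \ref{adjoint} and \ref{torsion} to $L$. Then $\kappa(Y,M)\geq d$, and $M+m(E-N)$ is $\Q$-linearly equivalent to a pullback from $Z$. As $E\geq N$, we get $\dim Z\geq d$. Theorem \ref{zariski} (iii) and Lemma \ref{descend} (iii) finish the proof.
\end{proof}

For Theorem \ref{isogeny}, we first treat the case in which all strata have the same image in $Z$.

\begin{lem}\label{dominant}
Let $(Y,\Theta)$ be a projective snc pair with $\Theta$ a boundary, and $f\colon Y\to A$ a morphism to an abelian variety. Let $\varphi\colon Y\to Z$ be a morphism to an irreducible projective variety that maps every stratum onto $Z$. Let $\cL\sim_\Q K_Y+\Theta+\varphi^*H$ be a line bundle, with $H$ ample.

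Assume that there are a dense open set $Z^0\subset Z$, a line bundle $M$ on $Y^0=\varphi^{-1}(Z^0)$ that is torsion on the fibers, and an injection $M\to\cL|_{Y^0}$ such that
\begin{equation}\label{rigid}
H^0(Y^0,M\otimes f^*U)=H^0(Y^0,\cL\otimes f^*U)
\end{equation}
for every vector bundle $U$ on $A$. Then $\cF=f_*\cL$ is generated by torsion twists.
\end{lem}

\begin{proof}
We may assume that $Y$ is connected. Two components that meet share a stratum, so they have the same image in the Stein factorization of $\varphi$. That factorization is therefore irreducible, and we replace $Z$ by it. A general fiber $Y_z$ is now connected and reduced.

Since $A$ has only countably many abelian subvarieties, the smallest one with a translate containing $f(Y_z)$ is the same for all very general $z$. Call it $A_0$, and put $T=\Pic^0(A/A_0)\subset\widehat A$. An abelian subvariety of $\widehat A$ maps to zero in $\Pic(Y_z)$ exactly when $Y_z$ maps to a point in the dual quotient of $A$. Hence $T$ is the identity component of the kernel of $\widehat A\to\Pic(Y_z)$ for very general $z$.

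Let $\varphi'\colon Y\to Z\times A/A_0$ be the induced morphism. The image of each stratum is birational to $Z$, so the pullback of $H$ is nef and big on it. For a torsion point $P\in\widehat A$ and $P'\in T$, Theorem \ref{van} (ii) gives
$$
h^0(A,\cF\otimes P\otimes P')=\chi\bigl(\varphi'_*(\cL\otimes f^*P)\otimes P'\bigr).
$$
This is independent of $P'$. By Subsection \ref{fm}, $\cF$ is a GV-sheaf, and the fibers of $\widehat\cF$ have constant dimension along each torsion translate of $T$.

We next determine the scheme-theoretic support of $\widehat\cF$. Let $z$ be very general. By \cite[7.7.6]{ega}, applied to the family $M\otimes\cP$ on $Y_z\times\widehat A$, there is a coherent sheaf $\mathcal Q_z$ on $\widehat A$ that corepresents the sections of this family. In particular,
$$
\Hom(\mathcal Q_z,\cG)=H^0(Y_z,M\otimes f^*U_\cG)
$$
for $\cG$ of finite length. A nonzero section of a numerically trivial line bundle on $Y_z$ vanishes nowhere. So, if $P\in\Supp\mathcal Q_z$, then $M\otimes f^*P$ is trivial on $Y_z$. This has two consequences. First, $P$ is torsion modulo $T$. Second, $\mathcal Q_z\simeq\OO_{\widehat A}/\mathfrak c$ near $P$ for an ideal $\mathfrak c$, and the universal section trivializes the family over $V(\mathfrak c)$ near $P$. Thus $V(\mathfrak c)$ lies in a scheme-theoretic fiber of the homomorphism $\widehat A\to\Pic(Y_z)$. In characteristic zero this fiber is smooth, and it equals $P+T$ near $P$. Hence the ideal of $P+T$ annihilates the stalk of $\mathcal Q_z$ at $P$.

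Now let $P\in\Supp\widehat\cF$, and let $\cG$ have finite length and support $P$. By \eqref{rep} and \eqref{rigid}, restriction to very general fibers gives an $\OO_{\widehat A,P}$-linear injection
$$
\Hom(\widehat\cF,\cG)\hookrightarrow\prod_z\Hom(\mathcal Q_z,\cG).
$$
Taking $\cG=\mathbb C(P)$, we see that $P+T$ is a torsion translate of $T$. Taking for $\cG$ the quotients of $\widehat\cF$ by the powers of the maximal ideal at $P$, we see that the ideal of $P+T$ annihilates $\widehat\cF$ at $P$. So $\widehat\cF$ is a sheaf on a reduced finite union of torsion translates of $T$, with locally constant fiber dimension. It is locally free there, and Lemma \ref{criterion} applies.
\end{proof}

To reach this situation, we separate the strata according to their images in $Z$. This device comes from adjunction for quasi-log schemes (\cite[Theorem 6.3.5]{fujino-foundations}; cf. \cite[Lemma 2.2 and Corollary 2.3]{liu}).

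\begin{proof}[Proof of Theorem \ref{isogeny}]
We show that $f_*L$ is generated by torsion twists. This property passes to direct summands. By Lemma \ref{cover}, we may thus assume that we are in the situation of Lemma \ref{adjoint}, with $P=0$. We also write $f$ for $f\circ g$, so that $f_*L=f_*\cL$. By \eqref{L1}, this is a GV-sheaf, so it is nef. Hence $M$ is nef.

\medskip\noindent\emph{Step 1.}
Let $V$ be a stratum of $(Y,\Theta)$, or equivalently of $(Y,B)$. By \eqref{ME},
\begin{equation}\label{vertical}
M+m(E-N)\sim_\Q m\varphi^*H.
\end{equation}
The divisor $(E-N)|_V$ is effective and $M$ is nef. So $(E-N)|_V$ does not dominate $\varphi(V)$. Let $V^0$ be the preimage in $V$ of any open subset of $\varphi(V)$ that avoids the image of this divisor.

Since $R=m(E-N)+N$, Theorem \ref{zariski} (ii) shows that $\lceil R\rceil|_{V^0}$ is exceptional over $V^*$. By \eqref{vertical}, $M|_{V^0}$ is numerically trivial over $V^*$. Both $f|_V$ and $\varphi|_V$ factor through $V^*$. The negativity lemma, applied locally on $V^*$, therefore gives
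\begin{equation}\label{rigidV}
H^0(V^0,M\otimes f^*U)=H^0(V^0,\cL\otimes f^*U)
\end{equation}
for every vector bundle $U$ on $A$.

\medskip\noindent\emph{Step 2.}
In $W$, blow up the strict transforms of all strata of $(Y,\Theta)$, in order of increasing dimension. Let $\mu\colon Y'\to Y$ be the reduced preimage of $Y$. Near $Y$, the divisor $\Theta$ is the restriction of a boundary $\Theta_W$ supported on $\Gamma$, and we have blown up only lc centers of $(W,Y+\Theta_W)$. Thus
$$\mu^*(K_Y+\Theta)\sim_\Q K_{Y'}+\Theta'$$
for an snc pair $(Y',\Theta')$ with $\Theta'$ a boundary. Its strata map onto strata of $(Y,\Theta)$, and its irreducible components do so with connected fibers. Since $Y$ is seminormal and $\mu$ has connected fibers, $\mu_*\OO_{Y'}=\OO_Y$.

The preimage of each stratum of $(Y,\Theta)$ is a union of components of $Y'$. So each stratum of $(Y',\Theta')$ lies in a component with the same image in $Y$. We keep the letters $f$, $\varphi$, $M$ and $\cL$ on $Y'$.

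Let $Z_1,\dots,Z_r$ be the distinct images in $Z$ of the strata, ordered by non-decreasing dimension. Let $Y'_k$ be the union of the components of $Y'$ with image $Z_k$, and put $Y'_{\leq k}=Y'_1\cup\dots\cup Y'_k$. There are exact sequences
\begin{equation}\label{ses}
0\to\cL_k\to\cL|_{Y'_{\leq k}}\to\cL|_{Y'_{\leq k-1}}\to0,
\end{equation}
where $\cL_k=\cL|_{Y'_k}(-Y'_{\leq k-1}\cap Y'_k)$. By \eqref{L1} and adjunction,
$$
\cL_k\sim_\Q K_{Y'_k}+\Theta_k+(m-1)\varphi^*H,
\qquad\Theta_k=\Theta'|_{Y'_k}+\sum_{j>k}Y'_j|_{Y'_k}.
$$
A stratum of $(Y'_k,\Theta_k)$ is not contained in $Y'_{\leq k-1}$. Hence it maps onto $Z_k$.

Choose a dense open set $Z_k^0\subset Z_k$ that avoids $Z_1,\dots,Z_{k-1}$ and the image of $(E-N)|_V$ for every stratum $V$ with $\varphi(V)=Z_k$. By \eqref{vertical}, $M$ is torsion on the fibers of $Y'_k$ over $Z_k^0$. By \eqref{rigidV}, a section of $\cL_k\otimes f^*U$ over $Z_k^0$ is divisible by the equation of $\mu^*\lceil R\rceil$ on each component. This divisor contains no stratum, so the quotients glue. Thus \eqref{rigid} holds, and $f_*\cL_k$ is generated by torsion twists by Lemma \ref{dominant}.

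\medskip\noindent\emph{Step 3.}
Let $P\in\widehat A$ be a torsion point. Twist \eqref{ses} by $f^*P$ and push it forward to $Z$. The source of the connecting map is supported on $Z_1\cup\dots\cup Z_{k-1}$, which does not contain $Z_k$. So the connecting map is zero by Theorem \ref{van} (i). Moreover, $H^1(Z,\varphi_*(\cL_k\otimes f^*P))=0$ by Theorem \ref{van} (ii). Hence
$$
H^0(Y'_{\leq k},\cL\otimes f^*P)\longrightarrow H^0(Y'_{\leq k-1},\cL\otimes f^*P)
$$
is surjective. By Step 2 and induction on $k$, the sheaf $f_*(\cL|_{Y'_{\leq k}})$ is generated by torsion twists. For $k=r$, this sheaf is $f_*L$.

Finally, suppose that the original $X$ is normal. Then $\bigoplus_{l\geq0}f_*L^{\otimes l}$ is a finitely generated $\OO_A$-algebra by Theorem \ref{gmm}. An isogeny that works in the finitely many positive degrees of the generators works in every positive degree.
\end{proof}

\begin{rem}\label{sharp}
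Neither statement extends to $m=1$.

(1) On $\mathbb P^1\times\mathbb P^1$, take the six lines $R_i=\{x=x_i\}$ and $C_j=\{y=y_j\}$, where $1\leq i,j\leq3$. Let $\sigma$ be the transposition $(2\,3)$. Glue $R_1$ to $R_2$ by the isomorphism with $(x_1,y_j)\mapsto(x_2,y_{\sigma(j)})$, and glue $C_1$ to $C_2$ by $(x,y_1)\mapsto(x,y_2)$. By \cite[Theorem 5.13]{kollar-book}, this gives a projective slc pair $(X,\Delta)$, where $\Delta$ is the image of $R_3+C_3$.

At each point, the branches of $X$ form a chain. Hence $L=\omega_X(\Delta)$ is invertible, and regluing the trivial bundle by two constants defines a subgroup $\{P_{a,b}\}\simeq(\mathbb C^*)^2$ of $\Pic^0(X)$. A logarithmic two-form is given by its matrix of residues $(r_{ij})$, whose rows and columns sum to zero. It defines a section of $L\otimes P_{a,b}$ exactly when
$$
r_{1j}=-a\,r_{2\sigma(j)}\quad\text{and}\quad r_{i1}=-b\,r_{i2}\qquad\text{for all }i,j.
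$$
These equations say that the second row is a multiple of $(-b,1,1)$, and they determine the other rows from it. A nonzero solution exists if and only if $b=2$. So $V_1(L)$ meets this subgroup in a coset without torsion points, and it is not a finite union of torsion cosets.

(2) Let $A$ be an elliptic curve, $X$ the blow-up of $A\times A$ at the origin, and $f$ the first projection. Let $\Delta$ be the sum of the strict transforms of $A\times\{0\}$ and the diagonal. Taking residues shows that $f_*\omega_X(\Delta)$ is an extension of $\OO_A$ by $\OO_A$. The two curves form a principal polarization on $A\times A$, so $h^0(X,\omega_X(\Delta))=1$. The extension is therefore non-split, and it remains so after any isogeny (cf. \cite{benammar}).
\end{rem}

\section{On subadditivity}

Over a base of non-negative Kodaira dimension, admissibility comes from weak positivity.

\begin{lem}\label{wp}
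Let $(V,B)$ be an irreducible projective log smooth pair with $B$ a boundary. Let $f\colon V\to S$ be a surjective morphism onto a smooth projective variety with $\kappa(S)\geq0$. Assume that $K_V+B\sim_\Q M+E$, where $M$ is semi-ample over $S$ and $E\geq0$.
\begin{itemize}
\item[(i)] If an irreducible closed set $C\subset V$ dominates $S$ and is not contained in $\Supp E$, then $C\not\subset\mathbf B_-(K_V+B)$.
\item[(ii)] If $V_\eta$ is the generic fiber, then
$$\kappa(V,K_V+B)\geq\kappa(V_\eta,(K_V+B)|_{V_\eta})+\kappa(S).$$
\end{itemize}
\end{lem}

\begin{proof}
Flatten the Stein factorization of $f$ and resolve. We obtain a birational morphism $\rho\colon V'\to V$, which is an isomorphism over the generic point of $S$, and a morphism $f'\colon V'\to S'$ with connected fibers. Here $S'$ is smooth, projective and generically finite over $S$, and every prime divisor of $V'$ whose image in $S'$ has codimension at least two is $\rho$-exceptional. Let $B'$ be the strict transform of $B$ plus the reduced exceptional divisor. We may assume that $(V',B')$ is log smooth. Note that $\kappa(S')\geq\kappa(S)$ and $\kappa(V',K_{V'}+B')=\kappa(V,K_V+B)$.

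The main theorem of \cite{hashizume} gives subadditivity for a projective log canonical pair fibered over a smooth base, provided that the log canonical divisor of a very general fiber is abundant. This hypothesis holds for $f'$ by Theorem \ref{gmm}, and (ii) follows.

For (i), let $k$ be sufficiently divisible and put $\cF=f'_*\OO_{V'}(k(K_{V'/S'}+B'))$. By assumption, some element of the generic stalk of $\cF$ does not vanish at the generic point of $C$. By \cite[Theorem 1.1]{fujino-wp}, $\cF$ is weakly positive. That is, given an ample divisor $H'$ on $S'$ and an integer $a>0$, there is $b>0$ such that $(\operatorname{Sym}^{ab}\cF)^{**}\otimes\OO_{S'}(bH')$ is generically generated by global sections.

We thus get a rational section of $abk(K_{V'/S'}+B')+bf'^*H'$ that is nonzero at the generic point of $C$ and has only $\rho$-exceptional poles. Divide its divisor by $abk$, add the pullback of an effective $\Q$-divisor $\Q$-linearly equivalent to $K_{S'}$, and push forward to $V$. The result is an effective $\Q$-divisor that does not contain $C$ and is $\Q$-linearly equivalent to
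$$
K_V+B+\frac1{ak}\rho_*f'^*H'.
$$
Since $a$ is arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of the main theorem]
Put $d=\kappa(F,(K_X+\Delta)|_F)$. We may assume that $\dim S>0$, $d\geq0$ and $\kappa(S)\geq0$. By Lemma \ref{cover}, we may also assume that the components of $X$ are smooth in codimension one. Choose an integer $m>1$ such that $L=m(K_X+\Delta)$ is Cartier and its sections on the generic fiber define a map with $d$-dimensional image. Let $\fb_0L$ be the image of $f^*f_*L\to L$.

Consider the divisors $v$ over those components of $X$ on which $\fb_0\neq0$, and let $\ell(v)$ be the log discrepancy with respect to $(X,\Delta)$. The divisors with
\begin{equation}\label{small}
\ell(v)+\tfrac1mv(\fb_0)<1
\end{equation}
have only finitely many centers, since these centers are strata on a log resolution. Choose an effective divisor $S_0$ on $S$ that contains the images of all such centers, and of all components of $X$, that do not dominate $S$. Put
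$$
\fb=\fb_0\cdot\bigl(f^{-1}\OO_S(-mS_0)\cdot\OO_X\bigr),
$$
and take a model $g\colon Y\to X$ for $\fb$ and $m$. Every component of $Y$ dominates $S$. The line bundle $M=g^*L-G$ is free over $S$, and \eqref{BE} gives
\begin{equation}\label{last}
K_Y+B\sim_\Q\tfrac1mM+E.
\end{equation}

We claim that this model is admissible. Let $v$ have log discrepancy less than $1$ with respect to some $(Y_i,B_i)$. Then $v(E)=0$ by Lemma \ref{descend} (i). By \eqref{BE}, that log discrepancy equals
$$
\ell(v)+\tfrac1mv(\fb_0)+v(f^*S_0).
$$
All three terms are non-negative and the last is an integer. Hence $v(f^*S_0)=0$ and \eqref{small} holds. By the choice of $S_0$, the center of $v$ dominates $S$. We may now apply Lemma \ref{wp} (i) to $Y_i$ itself and to each log center. It shows that $K_{Y_i}+B_i$ is pseudo-effective and that $\mathbf B_-(K_{Y_i}+B_i)$ contains no log center. The claim follows from \eqref{ex}.

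Pass to the model of Theorem \ref{zariski}. The sections of $L$ on the generic fiber of $f$ pull back to sections of $M$. By \eqref{last}, there is a component $Y_i$ such that $K_{Y_i}+B_i$ has Iitaka dimension at least $d$ on the generic fiber of $Y_i\to S$. Lemma \ref{descend} (iii), Theorem \ref{zariski} (iii) and Lemma \ref{wp} (ii) give
\[
\kappa(X,K_X+\Delta)\geq\kappa(Y,K_Y+B)\geq\kappa(Y_i,K_{Y_i}+B_i)\geq d+\kappa(S).\qedhere
\]
\end{proof}

\end{document}
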